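\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\OBJ}{\mathrm{OBJ}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\OPT}{\mathrm{OPT}_q}
\newcommand{\va}{{\boldsymbol\alpha}}
\newcommand{\vb}{{\boldsymbol\beta}}
\newcommand{\vd}{{\boldsymbol\delta}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{A short proof of the Ma--Naves theorem\\ on maximizing proper colorings}
\author{Claude}
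\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linial and Wilf asked which graphs with $n$ vertices and $m$ edges have the
most proper $q$-colorings. Ma and Naves proved that, at the edge density of the
Tur\'an graph $T_s(n)$, every extremal graph is close to $T_s(n)$, provided that
$s$ is large and $q\ge 100s^2/\log s$. We give a short, self-contained proof of
this theorem, which also lowers the constant $100$ to the best possible value
$\frac18+o(1)$. Along the way we obtain a short proof, and a small correction,
of their structural theorem for arbitrary edge densities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a graph $G$, let $P_G(q)$ count the \emph{proper $q$-colorings} of $G$, the
maps from $V(G)$ to a set of $q$ colors under which no edge is monochromatic.
This is the chromatic polynomial of Birkhoff~\cite{Birk}. Linial~\cite{Lin} and
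Wilf~\cite{Wilf} asked for its maximum over graphs with $n$ vertices and $m$
edges, and Lazebnik~\cite{Laz} found the answer for $q=2$. Using the regularity
lemma, Loh, Pikhurko and Sudakov~\cite{LPS} turned the asymptotic form of the
question into an optimization problem in $2^q-1$ variables, which they solved at
low densities. Ma and Naves~\cite{MN} then studied its solutions at all
densities.

Fix an integer $q$ and a real $s$ with $1<s<q$, and let $n\to\infty$. Call a
graph \emph{$(s,q)$-extremal} if it has $n$ vertices and
$m=\frac{s-1}{2s}n^2+o(n^2)$ edges, and no graph with the same $n$ and $m$ has
more proper $q$-colorings. Two graphs are \emph{$d$-close} if at most $d$ edge
additions and deletions make them isomorphic. The family $\mc G_k$ has two kinds
of members: the complete multipartite graphs with between $k$ and $q$ parts, and
the complete $k$-partite graphs extended by an independent set that is joined to
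exactly $k-2$ of the parts.

\begin{theorem}
\label{thm:graphs}
Every $(s,q)$-extremal graph is $o(n^2)$-close to a member of
$\mc G_{\lceil s\rceil}$, except possibly when $(s,q)$ is $(8,12)$, $(9,12)$ or
$(9,15)$. For these three pairs it is $o(n^2)$-close to a member of
$\mc G_s\cup\mc G_{s+1}$.
\end{theorem}

\noindent This is stated without exceptions in \cite[Theorem~1.1]{MN}. However,
the result from which it is deduced there, \cite[Theorem~3.1]{MN}, fails at
$(9,12)$; see Section~\ref{sec:counter}. We do not decide whether the exceptions
are needed in the statement about graphs.

For an integer $s$, the natural candidate for an extremal graph is the
\emph{Tur\'an graph} $T_s(n)$, the complete $s$-partite graph whose part sizes
differ by at most one.

\begin{conjecture}[Lazebnik, see \cite{LPW}]
\label{conj:Laz}
If $q\ge s\ge2$ and $s$ divides $n$, then $T_s(n)$ is the only maximizer of
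$P_G(q)$ among graphs of its order and size.
\end{conjecture}

\noindent The conjecture is true for $q=s+1$ \cite{LPW,LPS,LT}. For large $n$ it
was proved by Norine~\cite{Nor} when $s$ divides $q$, and by Fuentes~\cite{Fue}
when $s=2$ and $q\ge5$ is odd. Ma and Naves disproved it in general, with
counterexamples for $q$ up to about $s^2/(200\log s)$. The following criterion
extends that range.

\begin{theorem}
\label{thm:counter}
Let $s\ge2$, $t\ge1$ and $0\le r<s$ be integers, and let $q=st+r$. If
\begin{equation}
\label{eq:criterion}
r(s-r)\log\left(1+\tfrac1t\right)>2s\log(t+1),
\end{equation}
then $(s,q)$-extremal graphs are not $o(n^2)$-close to $T_s(n)$.
\end{theorem}

In the other direction, the main theorem of Ma and Naves
\cite[Theorem~1.4]{MN} says that Conjecture~\ref{conj:Laz} holds asymptotically
when $s$ is large and $q\ge100s^2/\log s$. Our purpose is to give a short proof
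of that theorem, in the following stronger form.

\begin{theorem}
\label{thm:main}
Let $\eps>0$, let $s$ be an integer that is sufficiently large in terms of
$\eps$, and let $q\ge\left(\frac18+\eps\right)\frac{s^2}{\log s}$. Then every
$(s,q)$-extremal graph is $o(n^2)$-close to $T_s(n)$.
\end{theorem}

\noindent The constant $\frac18$ cannot be lowered, because
\eqref{eq:criterion} holds for large $s$ whenever $r=\lfloor s/2\rfloor$ and
$1\le t\le(\frac18-\eps)s/\log s$.

We keep the plan of \cite{MN}, which is to show first that the colors are
essentially partitioned and then that the partition has $s$ parts. In \cite{MN},
the first stage uses the spectra of several small graphs, a classification of
graphs with no induced $3K_1$, $C_4$ or $C_5$, and the Karush--Kuhn--Tucker
conditions. A further argument passes from one solution to all of them. Here we
show directly that the intersection graph of any solution is a forest, and then
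look at its leaves. The second stage of \cite{MN} solves a continuous relaxation
and follows it with a chain of estimates. We replace these by one identity and
one use of the AM--GM inequality. We also include a brief proof of the reduction
of \cite{LPS} without the regularity lemma, so no outside result is needed.

\subsection{Notation}

The colors form the set $[q]=\{1,\dots,q\}$, and logarithms are natural. Vectors
are set in boldface. Asymptotic notation refers to $n\to\infty$ with $s$ and $q$
fixed, except in Section~\ref{sec:integer}. Statements of \cite{MN} are numbered
as in its arXiv version.

\subsection{Organization}

Section~\ref{sec:opt} sets up the optimization problem, and
Section~\ref{sec:structure} describes the supports of its solutions.
Section~\ref{sec:counter} proves Theorems~\ref{thm:graphs}
and~\ref{thm:counter}; it is not used in the proof of Theorem~\ref{thm:main},
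which is completed in Section~\ref{sec:integer}. We close with some questions.
The reduction from graphs to vectors is proved in the appendix.

\section{The optimization problem}
\label{sec:opt}

Consider real vectors indexed by the nonempty subsets of $[q]$, with standard
basis $(\ve_A)$. Put
\[
\V(\vx):=\sum_A x_A,\qquad
\OBJ(\vx):=\sum_A x_A\log|A|,\qquad
\ip\vx\vy:=\sum_{(A,B):\,A\cap B\ne\emptyset}x_Ay_B .
\]
Thus $\ip{\ve_A}{\ve_B}$ is $1$ if $A$ meets $B$ and $0$ otherwise. This
symmetric bilinear form is indefinite. Call $\va$ \emph{feasible} if $\va\ge0$,
$\V(\va)=1$ and $\ip\va\va\le 1/s$. The problem of \cite{LPS} is to find
\[
\OPT(s):=\max\{\OBJ(\va):\va\text{ is feasible}\},
\]
and a feasible vector attaining the maximum is a \emph{solution}. Solutions
exist by compactness, since the uniform vector on the singletons is feasible. We
refer to $\alpha_A$ as the \emph{weight} of $A$.

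Given a feasible $\va$, divide $n$ vertices into classes $V_A$ with
$\big||V_A|-\alpha_An\big|<1$, and join $V_A$ completely to $V_B$ whenever
$A\cap B=\emptyset$. Call this graph $G_\va(n)$. The following statement is due
to Loh, Pikhurko and Sudakov~\cite{LPS}; in this form it is
\cite[Corollary~2.3]{MN}. We prove it in Appendix~\ref{sec:stability}.

\begin{theorem}
\label{thm:reduction}
Every $(s,q)$-extremal graph is $o(n^2)$-close to $G_\va(n)$ for some solution
$\va$, which may depend on $n$.
\end{theorem}

Suppose that $s$ is an integer. By Cauchy--Schwarz, a feasible vector supported
on a partition of $[q]$ into $s$ parts gives each part weight $1/s$. Among such
vectors, $\OBJ$ is largest exactly when the part sizes differ by at most one. We
then call the vector \emph{balanced}. Its graph is $T_s(n)$.

\subsection{Basic properties of the solutions}

Let $\va$ be a solution and let $\mc S:=\{A:\alpha_A>0\}$ be its support. The
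next two propositions are variants of
\cite[Propositions~2.4, 2.6, 2.7, 3.2 and~3.3]{MN}.

\begin{proposition}
\label{prop:basic}
The following hold.
\begin{enumerate}[(i)]
\item $\ip\va\va=1/s$ and $\OBJ(\va)>0$.
\item Every color lies in a member of $\mc S$.
\item For distinct $A,B\in\mc S$, some member of $\mc S$ meets exactly one of
them.
\item If $B\in\mc S$ meets another member of $\mc S$, then every color of $B$
lies in at least two members of $\mc S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $s>1$, we have $\va\ne\ve_{[q]}$. If $\ip\va\va<1/s$, a small move towards
$\ve_{[q]}$ keeps $\va$ feasible and increases $\OBJ$. So $\ip\va\va=1/s$. In
particular the uniform vector on the singletons, which has objective value $0$,
is not a solution. This proves (i).

Now let $A\in\mc S$ and $c\notin A$. Some member of $\mc S$ contains $c$ and is
disjoint from $A$. Otherwise, moving the weight of $A$ to $A\cup\{c\}$ would
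increase $\OBJ$ without changing $\ip\va\va$. This gives (ii). Applied to the
colors $c\in B\setminus A$, it also gives (iii), where we may assume
$B\not\subseteq A$, and (iv), where $A$ is the other member meeting $B$.
\end{proof}

Call $\vx$ \emph{neutral} if it vanishes outside $\mc S$ and
$\V(\vx)=\OBJ(\vx)=0$. Call it \emph{null} if, in addition, $\ip\vx\vx=0$.

\begin{proposition}
\label{prop:neutral}
Every neutral $\vx$ satisfies $\ip\va\vx=0$ and $\ip\vx\vx\ge0$. If $\vx$ is
null, then
\begin{enumerate}[(i)]
\item every nonnegative vector $\va+\lambda\vx$ is a solution;
\item on $\mc S$, the map $D\mapsto\ip\vx{\ve_D}$ is an affine function of
$\log|D|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $|\lambda|$, the vector $\va+\lambda\vx$ is nonnegative and has the
same values of $\V$ and $\OBJ$ as $\va$. Proposition~\ref{prop:basic}(i) then
forces $2\lambda\ip\va\vx+\lambda^2\ip\vx\vx\ge0$. This proves the first
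assertion, and (i) follows. As the form is positive semidefinite on the neutral
vectors, a null $\vx$ is orthogonal to all of them. Hence, on
$\mathbb R^{\mc S}$, the functional $\ip\vx\cdot$ is a linear combination of
$\V$ and $\OBJ$, which is (ii).
\end{proof}

\section{The structure of the support}
\label{sec:structure}

Following \cite{MN}, write $\va\in\mc P_k$ if the support of $\va$ is a
partition $A_1,\dots,A_k$ of $[q]$, and $\va\in\mc Q_k$ if it consists of such a
partition and the set $A_1\cup A_2$.

\begin{theorem}
\label{thm:structure}
Every solution lies in $\mc P_k$ for some $s\le k<q$, or in
$\mc Q_{\lfloor s\rfloor+1}$. If $s$ is an integer and $\mc Q_{s+1}$ contains a
solution, then so does $\mc P_{s+1}$.
\end{theorem}

Fix a solution $\va$ with support $\mc S$. Let $H$ be the graph on $\mc S$ in
which two distinct sets are adjacent when they meet. We show in turn that $H$
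has no triangle, that it is a forest, that its edges form a star, and that the
star has two leaves. The fifth step counts the parts.

\subsection{Step 1: excluding triangles}

Suppose that $A,B,C$ form a triangle in $H$. Every neutral vector supported on
$\{A,B,C\}$ is orthogonal to $\ve_A,\ve_B,\ve_C$, and hence is null. We claim
that some such $\vx\ne0$ has $\ip\vx{\ve_D}=0$ for all $D\in\mc S$.

If $|A|,|B|,|C|$ are not all equal, take any nonzero neutral $\vx$ supported on
the triangle. The affine function in Proposition~\ref{prop:neutral}(ii) has two
zeros, so it vanishes. If the sizes are equal, these neutral vectors form a
plane. For each of them, $D\mapsto\ip\vx{\ve_D}$ is a multiple of the single
function $\log(|D|/|A|)$, so it is zero for some $\vx\ne0$. This proves the
claim.

After scaling and renaming, $\vx=\ve_A-p\ve_B-(1-p)\ve_C$ with $0<p\le1$. Thus
\[
\ip{\ve_A}{\ve_D}=p\ip{\ve_B}{\ve_D}+(1-p)\ip{\ve_C}{\ve_D}
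\qquad\text{for all }D\in\mc S.
\]
All three brackets lie in $\{0,1\}$, so $D$ meets $A$ if and only if it meets
$B$. This contradicts Proposition~\ref{prop:basic}(iii). Hence $H$ has no
triangle, and each color lies in at most two members of $\mc S$.

\begin{observation}
\label{obs:path}
If $X,Y,Z$ is a path in $H$, then no solution supported within $\mc S$ gives
positive weight to $X$ and $Y$ and zero weight to $Z$.
\end{observation}

\noindent Indeed, $Y$ would be the only set in its support containing the colors
of $Y\cap Z$, contrary to Proposition~\ref{prop:basic}(iv).

\subsection{Step 2: excluding cycles}

Adjacent sets $Y,Z$ have different sizes. To see this, note that by
Proposition~\ref{prop:basic}(iii) one of them, say $Y$, has a further neighbor
$X$. If $|Y|=|Z|$, then $\ve_Y-\ve_Z$ is null, and the solution
$\va+\alpha_Z(\ve_Y-\ve_Z)$ contradicts Observation~\ref{obs:path}.

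Next, no path $X,Y,Z$ has $|X|<|Y|<|Z|$. Otherwise
$\vx=a(\ve_X-\ve_Y)+b(\ve_Z-\ve_Y)$ is neutral for suitable $a,b>0$, whereas
$X\cap Z=\emptyset$ gives $\ip\vx\vx=-2ab<0$.

So along any cycle the sizes rise and fall alternately, and the cycle is even.
Label it $A_1,B_1,\dots,A_\ell,B_\ell$, with $\ell\ge2$ and indices modulo
$\ell$, so that $|A_i\cap B_i|$ is smallest for $i=1$. Choose
$R_i\subseteq A_i\cap B_i$ of size $|A_1\cap B_1|$, and move the weight of each
$A_i$ to $(A_i\setminus R_i)\cup R_{i-1}$. Since the colors of $R_i$ lay only in
$A_i$ and $B_i$, all sizes are preserved. No new pair of sets meets, because
$B_{i-1}$ already met $A_i$. But the new $A_1$ is disjoint from $B_1$. We have
kept $\OBJ(\va)$ and decreased $\ip\va\va$, contradicting
Proposition~\ref{prop:basic}(i). Therefore $H$ is a forest.

\subsection{Step 3: the edges form a star}

By Proposition~\ref{prop:basic}(iv), a leaf of $H$ is a proper subset of its
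neighbor. In particular, that neighbor is not a leaf. Suppose that two leaves
$Y,W$ have distinct neighbors $X,Z$, respectively. For suitable $a,b>0$ the
vector
\[
\vx:=a(\ve_X-\ve_Y)-b(\ve_Z-\ve_W)
\]
is neutral, and $\ip\vx\vx=-2ab\ip{\ve_X}{\ve_Z}$. Hence $X\cap Z=\emptyset$ and
$\vx$ is null. Now $\ip\vx{\ve_X}=\ip\vx{\ve_Y}=0$ and $|X|\ne|Y|$, so
Proposition~\ref{prop:neutral}(ii) gives $\ip\vx{\ve_D}=0$ for all $D\in\mc S$.
Take a neighbor $D\ne Y$ of $X$. Then $0=a-b\ip{\ve_Z}{\ve_D}$, so $D$ is
adjacent to $Z$.

Move from $\va$ in the direction $\vx$ until the weight of $Y$ or $Z$ vanishes.
The result is a solution in which $X$ and $D$ have positive weight. This
contradicts Observation~\ref{obs:path} for the path $D,X,Y$ or the path $X,D,Z$.
So all leaves of the forest $H$ have the same neighbor, and its edges, if there
are any, form a star.

\subsection{Step 4: the star has two leaves}

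Let the star have center $C$ and leaves $A_1,\dots,A_\ell$. By
Proposition~\ref{prop:basic}(iv) the leaves partition $C$, so $\ell\ge2$.
Suppose that $\ell\ge3$, and put
\[
\vx:=\ve_{A_1\cup A_2}+\ve_{C\setminus A_2}-\ve_{A_1}-\ve_C .
\]
All four sets contain $A_1$, so $\ip\vx\vx=0$. Each member of $\mc S$ meets as
many of the first two sets as of the last two, so $\ip\va\vx=0$. Thus
$\va+\lambda\vx$ is feasible for small $\lambda>0$. But $\OBJ(\vx)>0$, because
\[
(|A_1|+|A_2|)(|C|-|A_2|)-|A_1||C|=|A_2|\,(|C|-|A_1|-|A_2|)>0 .
\]
This contradiction shows that $\ell=2$.

\subsection{Step 5: counting the parts}

By Steps 1--4 and Proposition~\ref{prop:basic}(ii), $\va$ lies in some $\mc P_k$
or $\mc Q_k$. Write $\alpha_i$ for the weight of $A_i$. If $\va\in\mc P_k$, then
$1/s=\sum\alpha_i^2\ge1/k$, and $k<q$ since $\OBJ(\va)>0$.

Let $\va\in\mc Q_k$ and $C:=A_1\cup A_2$. Then $k>s$, because
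\[
\frac1s=\ip\va\va>(\alpha_1+\alpha_C)^2+\alpha_2^2+\dots+\alpha_k^2\ge\frac1k .
\]
Let $\vu$ give weight $\frac1{k-1}$ to each of $C,A_3,\dots,A_k$, and let
$\vv:=\ve_{A_1}+\ve_{A_2}-2\ve_C$. We have $\ip\vu\vv=0$, $\ip\vv\vv=-2$ and
$\OBJ(\vv)<0$. Choose $\lambda$ so that $\vx:=\vu+\lambda\vv-\va$ is neutral.
By Proposition~\ref{prop:neutral},
\[
\frac1{k-1}-2\lambda^2=\ip{\va+\vx}{\va+\vx}=\frac1s+\ip\vx\vx\ge\frac1s .
\]
Hence $k-1\le s$, and so $k=\lfloor s\rfloor+1$.

If $s$ is an integer, the same display shows that $\lambda=0$ and that $\vu-\va$
is null. In particular, $\vu$ is a solution. Move from $\va$ in the direction
$\va-\vu$ until some weight vanishes; this gives another solution. The weights
of $A_1$ and $A_2$ have grown, and those of $A_3,\dots,A_k$ are positive by
Proposition~\ref{prop:basic}(ii). So only $C$ has disappeared, and the new
solution lies in $\mc P_{s+1}$. This proves Theorem~\ref{thm:structure}.\qed

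\section{Counterexamples to Lazebnik's conjecture}
\label{sec:counter}

Let $s$ be an integer and $q=st+r$ with $0\le r<s$. Let $\vu$ be a balanced
vector with parts $C_1,\dots,C_s$, and define $\vg\in\mathbb R^s$ by
$g_i:=\log|C_i|-\OBJ(\vu)$. Then $\sum g_i=0$ and
$\|\vg\|^2=\frac{r(s-r)}s\log^2(1+\frac1t)$, so \eqref{eq:criterion} says that
\begin{equation}
\label{eq:criterion2}
\|\vg\|^2>2\log(t+1)\log\left(1+\tfrac1t\right).
\end{equation}
Split one part $C$ into nonempty sets $A,A'$, and put $w:=\log(|C|/|A|)$ and
$w':=\log(|C|/|A'|)$. For reals $a,a'$ and $\vd\in\mathbb R^s$ with
$\sum\delta_i=0$, the vector
\[
\va=\vu+\sum_i\delta_i\ve_{C_i}+a(\ve_A-\ve_C)+a'(\ve_{A'}-\ve_C)
\]
satisfies $\V(\va)=1$ and
\begin{equation}
\label{eq:split}
\ip\va\va=\frac1s+\|\vd\|^2-2aa',\qquad
\OBJ(\va)=\OBJ(\vu)+\vd\cdot\vg-aw-a'w' .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
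Since $r>0$, we may take $|C|=t+1$ and $|A|=1$. (Splitting off a single color
imitates the low-density solution of \cite{LPS}.) By \eqref{eq:criterion2},
$\rho:=2ww'/\|\vg\|^2<1$. Choose $\rho<\lambda<\sqrt\rho$, and set
$\vd=\eta\lambda\vg$, $a=\eta w'$ and $a'=\eta w$ for a small $\eta>0$. By
\eqref{eq:split}, $\va$ is feasible and $\OBJ(\va)>\OBJ(\vu)$.

So $\mc P_s$ contains no solution, and by Theorem~\ref{thm:structure} the
support of every solution contains $s+1$ pairwise disjoint sets. The solutions
form a compact set, so Theorem~\ref{thm:reduction} shows that every
$(s,q)$-extremal graph has $\Omega(n^{s+1})$ copies of $K_{s+1}$. These cannot
be destroyed by changing $o(n^2)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Theorems~\ref{thm:reduction} and~\ref{thm:structure}, it is enough to show
that if $s$ is an integer and $\va\in\mc Q_{s+1}$ is a solution, then $(s,q)$ is
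one of the three listed pairs. The vector $\vu$ of Step~5 is a solution, so it
is balanced, and $\va$ has the form above with $a,a'>0$. By \eqref{eq:split},
$\|\vd\|^2=2aa'$ and
\[
\|\vg\|\sqrt{2aa'}\ \ge\ \vd\cdot\vg\ =\ aw+a'w'\ \ge\ 2\sqrt{aa'ww'} .
\]
Thus $\|\vg\|^2\ge2ww'=2\log p\log(1-p)$ for some
$p\in[\frac1{t+1},\frac12]$. The function $\log p\log(1-p)$ increases on
$(0,\frac12]$: its derivative has the sign of $(1-p)\log(1-p)-p\log p$, which is
concave on $[0,\frac12]$ and zero at both ends. Hence \eqref{eq:criterion2}
holds with $\ge$ in place of $>$.

Since $\vu$ is a solution, the previous proof rules out strict inequality. So
$(1+1/t)^{r(s-r)}=(t+1)^{2s}$. The right side is an integer greater than $1$,
which forces $t=1$ and then $(r-2)(s-r-2)=4$. This leaves $(s,r)=(8,4)$, $(9,3)$
and $(9,6)$.
\end{proof}

\noindent\textbf{Remark.} Theorem~3.1 of \cite{MN} has $\mc Q_{\lceil s\rceil}$
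in place of $\mc Q_{\lfloor s\rfloor+1}$. This is false for $(s,q)=(9,12)$. To
see it, let $\mu$ and $\sigma^2$ be the mean and variance of the numbers
$\log_2|A_i|$ for a feasible $\va\in\mc P_k$. Cauchy--Schwarz gives
$\OBJ(\va)/\log2\le\mu+\sigma\sqrt{(k-9)/9}$. For $k=9$ the largest value is
$\frac13$. For $k=10,11$ the parts with more than one color have sizes $(2,2)$,
$(3)$ or $(2)$, and the bounds are $\frac13$, $\frac15\log_23$ and
$\frac{3+\sqrt{20}}{33}$. So the optimum is $\frac13\log2$ by
Theorem~\ref{thm:structure}. It is also attained by the following vector in
$\mc Q_{10}$:
\[
\frac1{72}\Big(10\,\ve_{\{1,2\}}+10\,\ve_{\{3,4\}}+4\,\ve_{\{5,6\}}
+3\,\ve_{\{5\}}+3\,\ve_{\{6\}}+7\sum_{c=7}^{12}\ve_{\{c\}}\Big).
\]
The case is missed in \cite[Lemma~3.10]{MN}, which excludes $k=s+1$ through a
formula with denominator $k-1-s$. In this example the numerator vanishes too.

\section{Solving the optimization problem for integer $s$}
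\label{sec:integer}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:reduction} and the next
statement. In this section, asymptotic notation refers to $s\to\infty$ and is
uniform in all other parameters.

\begin{theorem}
\label{thm:integer}
Let $\eps>0$. If $s$ is a sufficiently large integer and
$q\ge(\frac18+\eps)s^2/\log s$, then every solution is balanced.
\end{theorem}

Norine~\cite{Nor} proved that $\OPT(s)\le\log(q/s)$. The identity
\eqref{eq:identity} below expresses the loss in this bound, for a partition, as
a sum of nonnegative terms. Fuentes~\cite{Fue}, building on \cite{Nor}, uses a
related comparison of $\log z$ with $2\sqrt z-2$ when $s=2$.

\begin{proof}
Let $\va\in\mc P_k$ be a solution, with parts $A_1,\dots,A_k$. By
Theorem~\ref{thm:structure} it suffices to prove that $k=s$, since this also
excludes solutions in $\mc Q_{s+1}$.

Put $\tau:=q/s$ and $\varphi(x):=x-1-\log x\ge0$. The function $\varphi$ is
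bounded away from zero outside any neighborhood of $1$, and
$\varphi(x)\sim\frac12(x-1)^2\sim\frac12\log^2x$ as $x\to1$. Let $q_1,\dots,q_s$
be the part sizes of a balanced vector. They have mean $\tau$ and variance at
most $\frac14$, so
\begin{equation}
\label{eq:Delta}
\Delta:=-\sum_{i=1}^s\log\frac{q_i}\tau
=\sum_{i=1}^s\varphi\Big(\frac{q_i}\tau\Big)
\le(1+o(1))\frac s{8\tau^2}=O\Big(\frac{\log^2s}s\Big).
\end{equation}
Rescale by setting $y_i:=s\alpha_{A_i}$ and $z_i:=|A_i|/\tau$, so that
$\sum y_i=\sum y_i^2=\sum z_i=s$. Expanding the left side below, and using that
$\va$ is at least as good as a balanced vector, we get
\begin{equation}
\label{eq:identity}
\sum_{i=1}^k\Big[(y_i-\sqrt{z_i})^2+2y_i\,\varphi(\sqrt{z_i})\Big]
=-\sum_{i=1}^ky_i\log z_i\le\Delta .
\end{equation}
Let $I:=\{i:z_i\ge\frac14\}$ index the \emph{large} parts, let $J$ index the
remaining \emph{small} parts, and put $Y:=\sum_Jy_i$.

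\medskip
\noindent\emph{There are exactly $s$ large parts.}
By \eqref{eq:identity}, $|y_i-\sqrt{z_i}|\le\sqrt\Delta=o(1)$ for all $i$. For
$i\in I$ this gives $y_i\ge\frac13$, so $\sum_I\varphi(\sqrt{z_i})=O(\Delta)$.
Hence $z_i=1+o(1)$ on $I$, and
\[
\sum_I(y_i-1)^2\le2\sum_I(y_i-\sqrt{z_i})^2+2\sum_I(\sqrt{z_i}-1)^2=O(\Delta).
\]
For $i\in J$ we have $\varphi(\sqrt{z_i})\ge\varphi(\frac12)$, so $Y=O(\Delta)$
and $z_i\le(Y+\sqrt\Delta)^2=O(\Delta)$. By \eqref{eq:Delta}, it follows that
$\log z_i\le-L$ on $J$, where $L:=\log s-3\log\log s$. Finally,
$\sum_{i=1}^k(2y_i-y_i^2)=s$ gives
\[
|I|-s=\sum_I(y_i-1)^2-\sum_J(2y_i-y_i^2)=O(\Delta)=o(1).
\]
The left side is an integer, so it is zero. Thus $|I|=s$ and
$\sum_I(y_i-1)^2\le2Y$.

\medskip
\noindent\emph{There are no small parts.}
Put $\Gamma:=-\sum_I\log z_i$. Since $\sum_Iz_i\le s=|I|$, we have
\[
\Gamma\ge\sum_I\varphi(z_i)=\left(\tfrac12+o(1)\right)\sum_I\log^2z_i .
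\]
On $I$ we use the AM--GM inequality in the form
$(y_i-1)\log z_i\le\frac L2(y_i-1)^2+\frac1{2L}\log^2z_i$. This yields
\begin{align*}
-\Delta&\le-\Gamma+\sum_I(y_i-1)\log z_i+\sum_Jy_i\log z_i\\
&\le-\Gamma+\Big(LY+\frac1{2L}\sum_I\log^2z_i\Big)-LY
\ \le\ -\Gamma+(1+o(1))\frac\Gamma{\log s}.
\end{align*}
Hence $\Gamma\le(1+o(1))\Delta$, and then by \eqref{eq:Delta} and the hypothesis
on $q$,
\begin{equation}
\label{eq:gap}
\Gamma-\Delta\le(1+o(1))\frac s{8\tau^2\log s}
\le\frac{1+o(1)}{(1+8\eps)\tau}.
\end{equation}
Suppose that $J\ne\emptyset$. Then the $s$ large parts miss some color, and the
smallest of them has fewer than $\tau$ colors. Adding the missing color to that
part multiplies $\prod_I|A_i|$ by more than $1+1/\tau$, and the new product is
still at most $\prod q_i$. Therefore
$\Gamma-\Delta\ge\log(1+1/\tau)=(1-o(1))/\tau$, contradicting \eqref{eq:gap}. So
$J=\emptyset$ and $k=s$.
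\end{proof}

\section{Concluding remarks and open problems}

Theorems~\ref{thm:counter} and~\ref{thm:main} show that, for large $s$, the
largest $q$ at which a balanced vector fails to be a solution is
$(\frac18+o(1))s^2/\log s$. Below this value the answer depends on the residue
of $q$ modulo $s$. Is a balanced vector a solution whenever
\eqref{eq:criterion} fails?

Two further questions lie beyond the precision of the optimization problem. One
is whether $T_s(n)$ is exactly extremal, for large $n$, throughout the range of
Theorem~\ref{thm:main}. The other is whether the three exceptions in
Theorem~\ref{thm:graphs} can be removed.

\appendix
\section{Stability of the optimization problem}
\label{sec:stability}

We prove Theorem~\ref{thm:reduction}. The outline is that of \cite{LPS}, with
the regularity lemma replaced by a simple container argument of the kind
introduced by Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}.

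\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $G$ be $(s,q)$-extremal, with $m$ edges. The graph $G_\vb(n)$ has
$\frac12(1-\ip\vb\vb)n^2+O(n)$ edges. Coloring each class $V_A$ freely from $A$
shows that it has at least $e^{\OBJ(\vb)n-O(1)}$ proper colorings.

Take any solution. By Proposition~\ref{prop:basic}(i), its support contains a
set $A$ with $|A|\ge2$. Moving a small weight $\eta>0$ from $A$ to each of two
singletons inside $A$ gives a vector $\vb$ with $\ip\vb\vb\le1/s-2\eta^2$ and
$\OBJ(\vb)\ge\OPT(s)-2\eta\log q$. For large $n$ the graph $G_\vb(n)$ has more
than $m$ edges, and deleting edges destroys no coloring. As $\eta$ is arbitrary,
\begin{equation}
\label{eq:lower}
P_G(q)\ge e^{(\OPT(s)-o(1))n}.
\end{equation}

Next let $I$ be an independent set of $G$. Start with $U=V(G)$, and as long as
some $v\in I$ has more than $\sqrt n$ neighbors in $U$, delete those neighbors
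from $U$. This stops after fewer than $\sqrt n$ rounds. The \emph{container} of
$I$ is the set of vertices of the final $U$ that have at most $\sqrt n$
neighbors in $U$. It contains $I$ and spans at most $n^{3/2}$ edges. It is
determined by the vertices $v$ that were used, so there are at most
$(n+1)^{\sqrt n}=e^{o(n)}$ containers.

By the pigeonhole principle there are containers $U_1,\dots,U_q$ such that at
least $e^{-o(n)}P_G(q)$ proper colorings use each color $c$ only inside $U_c$.
Give each vertex $v$ the nonempty list $A(v):=\{c:v\in U_c\}$, and now let
$\beta_A$ be the proportion of vertices with list $A$. Then
\[
e^{\OBJ(\vb)n}=\prod_v|A(v)|\ge e^{-o(n)}P_G(q),
\]
so $\OBJ(\vb)\ge\OPT(s)-o(1)$ by \eqref{eq:lower}. All but at most $qn^{3/2}$
edges of $G$ join vertices with disjoint lists, and so belong to $G_\vb(n)$. In
particular $\ip\vb\vb\le1/s+o(1)$.

If the theorem failed, then along some sequence of $n$ the graph $G$ would be
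$\Omega(n^2)$ edits away from $G_\va(n)$ for every solution $\va$. Pass to a
subsequence on which $\vb$ converges. By the previous paragraph its limit $\va$
is a solution, so $\ip\va\va=1/s$. Hence $G_\vb(n)$ has $m+o(n^2)$ edges, and it
contains all but $o(n^2)$ edges of $G$. So $G$ is $o(n^2)$-close to $G_\vb(n)$,
and therefore to $G_\va(n)$, a contradiction.
\end{proof}

\end{document}
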